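# Bethe states from the inhomogeneous T–Q relation by polynomial division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Li, Cao, Yang, Shi and Wang constructed Bethe eigenstates for the antiperiodic XXZ chain and for the open XXX chain with generic boundary fields. We prove both results by one short argument. The T–Q relation implies that $(t(u)-\Lambda(u))\Psi$ is divisible by the creation operator. Its degree is smaller than that of the creation operator, so it vanishes. No separated basis is constructed, no unwanted terms are computed, and nothing is assumed about the spectrum. The proof covers all inhomogeneities, including the homogeneous chain.

## 1. The theorem

Let $\mathcal H=(\mathbb C^2)^{\otimes N}$. Write $|S\rangle$ for the basis vector whose down spins occupy $S\subseteq\{1,\dots,N\}$, and $|0\rangle$ for the all-up vector. The index $0$ on an operator denotes an auxiliary $\mathbb C^2$. The inhomogeneities $\theta_1,\dots,\theta_N\in\mathbb C$ are arbitrary.

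### The spin torus

Let $\sinh\eta\ne0$ and $s(u)=\sinh u/\sinh\eta$. The matrix $R(u)$ multiplies $\uparrow\uparrow$ and $\downarrow\downarrow$ by $s(u+\eta)$. On the span of $\uparrow\downarrow,\downarrow\uparrow$ it acts as $\left(\begin{smallmatrix}s(u)&1\\1&s(u)\end{smallmatrix}\right)$. Put

$$T(u)=R_{0N}(u-\theta_N)\cdots R_{01}(u-\theta_1)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix},\qquad t=B+C,$$

$$d(u)=\prod_{j=1}^N s(u-\theta_j),\qquad a(u)=d(u+\eta),\qquad Q(u)=\prod_{k=1}^Ns(u-\lambda_k).$$

Define $\Lambda$ by the T–Q relation

$$\Lambda(u)Q(u)=e^ua(u)Q(u-\eta)-e^{-u-\eta}d(u)Q(u+\eta)-c(u)a(u)d(u),\tag{1}$$

where $c(u)=e^{u-N\eta+\rho}-e^{-u-\eta-\rho}$ and $\rho=\sum_j(\theta_j-\lambda_j)$. The reference state is

$$\Omega=\sum_S\exp\Big(\eta\operatorname{inv}S+\sum_{j\in S}\theta_j\Big)|S\rangle,\qquad \operatorname{inv}S=\#\{j<k:\ j\in S,\ k\notin S\}.\tag{2}$$

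This is the $q$-coherent state of [1] written in components, as we check at the end of Section 4. Our $a,d$ are the vacuum eigenvalues of $A,D$. They include a factor $\sinh^{-N}\eta$ that is omitted in the printed definition in [1].

**Theorem A.** *If $\Lambda$ has no poles, then $\Psi=\prod_kD(\lambda_k)\,\Omega$ satisfies $t(u)\Psi=\Lambda(u)\Psi$. Its $|0\rangle$-component is $\prod_kd(\lambda_k)$.*

### The open chain

Let $\eta\neq0$, $p,q\in\mathbb C$, $\xi\ne0,\pm i$, and $\kappa=\sqrt{1+\xi^2}$. Now $R(u)=u+\eta P$, where $P$ is the permutation. Put

$$K^-(u)=p+u\sigma^z,\qquad K^+(u)=q+(u+\eta)(\sigma^z+\xi\sigma^x),$$

$$\mathbb T(u)=R_{0N}(u-\theta_N)\cdots R_{01}(u-\theta_1)\,K_0^-(u)\,R_{01}(u+\theta_1)\cdots R_{0N}(u+\theta_N),$$

$$t=\operatorname{tr}_0K_0^+\mathbb T,\qquad U=\begin{pmatrix}\xi&\kappa-1\\ \xi&-\kappa-1\end{pmatrix},\qquad U_0\mathbb TU_0^{-1}=\begin{pmatrix}\mathcal A&\mathcal B\\ \mathcal C&\mathcal D\end{pmatrix}.$$

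Here $Q(u)=\prod_{k=1}^N(u-\lambda_k)(u+\lambda_k+\eta)$ with $\lambda_k\ne0,-\eta$. The T–Q relation is

$$\Lambda(u)Q(u)=\frac{\varepsilon(u)Q(u-\eta)-\varepsilon(-u-\eta)Q(u+\eta)}{2u+\eta}+2(1-\kappa)F(u),\tag{3}$$

where

$$\varepsilon(u)=2(u+\eta)(q+\kappa u)(p+u)\prod_j\big((u+\eta)^2-\theta_j^2\big),$$

$$F(u)=u(u+\eta)\prod_j(u^2-\theta_j^2)\big((u+\eta)^2-\theta_j^2\big).$$

The excluded values of $\xi$ and $\lambda_k$ make denominators in [1] vanish.

**Theorem B.** *If $\Lambda$ has no poles, then $\Psi=\prod_k\mathcal B(\lambda_k)|0\rangle$ and $\Psi^\vee=\langle0|\prod_k\mathcal C(\lambda_k)$ satisfy*

$$t(u)\Psi=\Lambda(u)\Psi,\qquad \Psi^\vee t(u)=\Lambda(u)\Psi^\vee.$$

*They are nonzero if $\prod_{j,k}(\lambda_k\pm\theta_j)(\lambda_k\mp\theta_j+\eta)\neq0$, with the upper signs for $\Psi$ and the lower signs for $\Psi^\vee$.*

Theorems A and B together give the main result of [1]. When $Q$ has simple zeros, the absence of poles is exactly the system of Bethe equations. When it has multiple zeros, the absence of poles is still necessary for $\Lambda$ to be an eigenvalue, since $t$ is entire.

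The nonvanishing conditions for the torus state and for $\Psi^\vee$ say that the normalizing factors used in [1] are nonzero. All the states are entire in $\theta$ and $\lambda$, so their homogeneous limits exist. The theorems apply at $\theta=0$ itself.

## 2. Earlier proofs and what is new

The inhomogeneous T–Q relations come from [2]; see also [3]. Belliard and Crampé [4] conjectured the states of Theorem B. We know of two methods of proof.

*Separation of variables.* The proof in [1] constructs an eigenbasis of the creation operator for generic $\theta$. It finds the coordinates of a transfer-matrix eigenstate and of the reference state by recursions, and compares them. It uses the previously established description of the spectrum and reaches $\theta=0$ by a limit. The treatments [5, 6] also work in a separated basis with generic $\theta$.

*The modified algebraic Bethe ansatz.* For the open chain, [8] computes the full off-shell action, including the unwanted terms. It then needs a further identity that reduces a product of $N+1$ creation operators. This is the rational limit of an identity proved in a separated basis in [7]. For the TASEP and the twisted XXX chain, [9] and [10] prove the corresponding identity by residues.

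**What is new** is Lemma 1 below, combined with a degree count. It replaces both the coordinate computations and the off-shell formulas, and it treats the two models alike. It needs no deformation of Bethe roots to generic $\theta$. It also allows repeated roots and, for the torus, allows $e^\eta$ to be a root of unity.

Three ideas are borrowed.

- Working modulo the creation operator is an algebraic form of Sklyanin's evaluation at its operator zeros [12].
- Reference states that are eigenvectors up to a creation-operator term occur in [4, 8].
- Lemma 2 is the observation on the inverse creation operator made for other models in [9, 10]. We include its proof.

The only results used without proof are the standard exchange relations (7) and (12). Completeness of the Bethe equations, which [1] quotes from elsewhere, is neither used nor claimed.

## 3. Division by the creation operator

For the torus, "polynomial" will mean Laurent polynomial in $e^u,e^v,e^{\lambda_k}$, and we set

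$$x(u)=e^{2u},\qquad \omega(u,v)=s(u-v).$$

For the open chain it means ordinary polynomial in $u,v,\lambda_k$, and we set

$$x(u)=u(u+\eta),\qquad \omega(u,v)=(u-v)(u+v+\eta).$$

In both cases $Q(u)=\prod_k\omega(u,\lambda_k)$, and $\omega(u,v)$ divides $x(u)-x(v)$.

Let $X(u)$ be a polynomial in $x(u)$ whose coefficients are commuting operators on $\mathcal H$. For vector- or operator-valued polynomials, write

$$f\equiv g\quad\text{if}\quad f-g=X(u)h\ \text{ for some polynomial }h.$$

Congruences may be multiplied on the right by any polynomial, and on the left by scalar polynomials or by $X(\lambda_k)$. They survive specialization of the $\lambda_k$.

**Lemma 1.** *Let $\Omega\in\mathcal H$ be any vector, and let the $\lambda_k$ be any number of indeterminates. Define the polynomials*

$$\Psi=\prod_kX(\lambda_k)\,\Omega,\qquad \Phi=\prod_k\frac{X(\lambda_k)-X(u)}{\omega(u,\lambda_k)}\,\Omega.$$

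*Then*

$$\Psi\equiv Q(u)\Phi.\tag{4}$$

*Suppose that a polynomial operator $E$, a scalar polynomial $\varepsilon$ and a number $\delta$ satisfy*

$$\omega(u,v)E(u)X(v)\equiv\omega(u+\delta,v)X(v)E(u),\qquad E(u)\Omega\equiv\varepsilon(u)\Omega.\tag{5}$$

*Then*

$$E(u)\Psi\equiv\varepsilon(u)Q(u+\delta)\Phi.\tag{6}$$

*Proof.* Expanding $Q(u)\Phi=\prod_k(X(\lambda_k)-X(u))\Omega$ gives (4). Moving $E(u)$ through the factors of $\Psi$ by (5) gives

$$Q(u)E(u)\Psi\equiv\varepsilon(u)Q(u+\delta)\Psi\equiv Q(u)\,\varepsilon(u)Q(u+\delta)\Phi.$$

It remains to cancel each factor $\omega(u,\lambda_k)$ of $Q(u)$. Expand in powers of $\lambda_k$, or of $e^{\lambda_k}$ for the torus. Since $X(u)$ does not involve $\lambda_k$, congruence is tested coefficient by coefficient. The leading coefficient of $\omega(u,\lambda_k)$ is invertible. So $\omega(u,\lambda_k)f\equiv0$ implies, from the highest coefficient downwards, that $f\equiv0$. ∎

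The second lemma disposes of the inhomogeneous term.

**Lemma 2.** *Let $X(u)$ and a scalar polynomial $F(u)$ have bounded degrees and depend continuously on $\theta$. Suppose that $X(u)$ is triangular, with nonzero diagonal entries that divide $F$. Suppose also that these entries are distinct polynomials for a dense set of $\theta$. Then, for every $\theta$ and every polynomial $f$, we have $Ff\equiv0$.*

*Proof.* It suffices to show that $Y=FX^{-1}$ is a polynomial. For $\theta$ in the dense set, some $X(u_0)$ has simple spectrum, so its eigenbasis diagonalizes every $X(u)$. In that basis the entries of $Y$ are the quotients of $F$ by the diagonal entries of $X$. Thus $Y$ is a polynomial of bounded degree.

For any other $\theta^0$, recover $Y$ by Lagrange interpolation at fixed points $u$ where $X(u;\theta^0)$ is invertible. Its coefficients then converge as $\theta\to\theta^0$, and the identity $XY=F$ persists. ∎

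## 4. Proof of Theorem A

**The creation operator.** As a matrix in the auxiliary space, $R$ has constant off-diagonal entries, and its diagonal entries are combinations of $e^{\pm u}$. Each term of $B$ or $C$ contains an odd number of off-diagonal entries, and each term of $D$ an even number. Hence $t$ contains only powers $e^{mu}$ with $|m|\le N-1$. In $D$ the exponents are $-N,-N+2,\dots,N$, and the two extreme coefficients are invertible diagonal matrices.

With primes denoting the first $N-1$ sites, the block form of $D$ with respect to the last spin is

$$D(u)=\begin{pmatrix}s(u-\theta_N)D'(u)&B'(u)\\0&s(u-\theta_N+\eta)D'(u)\end{pmatrix}.$$

So $D$ is triangular, with diagonal entries $\prod_js(u-\theta_j+n_j\eta)$, where $n_j\in\{0,1\}$. These divide $ad$ and are distinct for generic $\theta$.

The RTT relation [13] gives $[D(u),D(v)]=0$ and

$$\begin{aligned}s(u-v)\,C(u)D(v)&=s(u-v-\eta)\,D(v)C(u)+D(u)C(v),\\ s(u-v)\,B(u)D(v)&=s(u-v+\eta)\,D(v)B(u)-D(u)B(v).\end{aligned}\tag{7}$$

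Take $X(u)=e^{Nu}D(u)$; the prefactor only rescales $\Psi$. Then Lemma 2 applies with $F=ad$. The first condition in (5) holds for $(E,\delta)=(C,-\eta)$ and for $(E,\delta)=(B,\eta)$.

**The reference state.** We show that

$$C(u)\Omega\equiv e^ua(u)\Omega,\qquad B(u)\Omega\equiv-e^{-u-\eta}d(u)\Omega.\tag{8}$$

Give the auxiliary spin the inhomogeneity $\theta_0=u$. Let $W_j$ be the vector (2) for $N+1$ spins taken in the order $1,\dots,j,0,j+1,\dots,N$. With $w=u-\theta_j$, we have

$$R_{0j}(w)W_{j-1}=s(w+\eta)W_j,\qquad R_{0j}(-w)W_j=s(\eta-w)W_{j-1}.\tag{9}$$

The first equation is clear on components where spins $0$ and $j$ agree. Where they differ, the other spins contribute a common factor, and the equation reduces to

$$\begin{pmatrix}s(w)&1\\1&s(w)\end{pmatrix}\begin{pmatrix}1\\e^{w+\eta}\end{pmatrix}=s(w+\eta)\begin{pmatrix}e^\eta\\e^w\end{pmatrix}.$$

The second equation is the first with the roles of the two spins exchanged.

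Iterate both equations along the chain, using $R(-w)=-\sigma_0^yR(w-\eta)^{t_0}\sigma_0^y$ in the second. This gives

$$T(u)W_0=a(u)W_N,\qquad \begin{pmatrix}D&-B\\-C&A\end{pmatrix}\!(u-\eta)\;W_N=d(u-\eta)W_0.$$

The upper auxiliary component of $W_0$ is $\Omega$, and the lower one of $W_N$ is $e^u\Omega$. The lower row of the first equation therefore gives the first congruence in (8). The upper row of the second, with $u$ replaced by $u+\eta$, gives the other.

**Conclusion.** Since $\Lambda$ is a rational function of $e^u$ with no poles in $u$, it is a Laurent polynomial. By Lemma 1, relation (1) and Lemma 2,

$$(t-\Lambda)\Psi\equiv\big[e^uaQ(u-\eta)-e^{-u-\eta}dQ(u+\eta)-\Lambda Q\big]\Phi=c\,ad\,\Phi\equiv0.$$

As $\operatorname{Re}u\to+\infty$, we have $Q(u-\eta)/Q(u)\to e^{-N\eta}$ and $d/Q\to e^{-\rho}$. As $\operatorname{Re}u\to-\infty$, we have $Q(u+\eta)/Q(u)\to e^{-N\eta}$ and $a/Q\to e^{\rho-N\eta}$. So the terms $e^{\pm(N+1)u}$ of $\Lambda$ cancel. Since also $\Lambda(u+i\pi)=(-1)^{N-1}\Lambda(u)$, the exponents of $\Lambda$ satisfy $|m|\le N-1$.

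Thus the exponents in $(t-\Lambda)\Psi$ differ by at most $2N-2$. In a nonzero multiple $D(u)h(u)$, the highest and lowest exponents differ by at least $2N$, because the extreme coefficients of $D$ are invertible. Hence $(t-\Lambda)\Psi=0$.

Finally, $\langle0|D(u)=d(u)\langle0|$ and $\langle0|\Omega=1$ give the stated component. ∎

**Agreement of (2) with [1].** The reference state there is $\sum_n(\tilde B^-)^n|0\rangle/[n]!$, where $[n]=\sum_{r=0}^{n-1}e^{2r\eta}$ and

$$\tilde B^-=\sum_le^{\theta_l+(N-1)\eta/2}\,e^{\frac\eta2\sum_{k>l}\sigma_k^z}\,\sigma_l^-\,e^{-\frac\eta2\sum_{k<l}\sigma_k^z}.$$

Suppose site $l$ has $m$ up spins after it and $r$ down spins before it. Then $\tilde B^-$ turns it down with weight $e^{\theta_l+(m+r)\eta}$, while $\operatorname{inv}$ increases by $m-r$. Let $\Omega_n$ be the part of (2) with $|S|=n$. Summing over $r=0,\dots,n-1$ gives $\tilde B^-\Omega_{n-1}=[n]\Omega_n$. So the two states agree.

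## 5. Proof of Theorem B

Use the columns $f_1,f_2$ of $U^{-1}$ as the basis of every $\mathbb C^2$. This leaves the matrix of $P$ unchanged and makes $\mathcal A,\mathcal B,\mathcal C,\mathcal D$ the entries of $\mathbb T$. In this basis, $\uparrow\,=\xi(f_1+f_2)$ and

$$K^+=q+\kappa(u+\eta)\operatorname{diag}(1,-1),\qquad K^-=p+uJ,\qquad J=\frac1\kappa\begin{pmatrix}1&\kappa-1\\ \kappa+1&-1\end{pmatrix}.$$

**The creation operator.** We claim that $\mathbb T=G+uM$, where $G$ acts only on $\mathcal H$, $\operatorname{tr}_0M=0$, and both are polynomials in $x=u(u+\eta)$. With no sites, $G=p$ and $M=J$.

Adding a site with inhomogeneity $\theta$ replaces $\mathbb T$ by $(u-\theta+\eta P)\mathbb T(u+\theta+\eta P)$. Put $\tilde M=PMP$. As $M$ is traceless, $M+\tilde M$ annihilates the antisymmetric vector of the two permuted spaces. Hence $PM+MP=(M+\tilde M)P=M+\tilde M$. Multiplying out gives

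$$\begin{aligned}G^{\rm new}&=(x-\theta^2+\eta^2)G+\eta x\tilde M,\\ M^{\rm new}&=(x-\theta^2)M+\eta\theta[P,M]+\eta G(2P-1).\end{aligned}\tag{10}$$

This proves the claim. It also shows that $\deg_xG\le N$ and that $M$ has leading term $x^NJ$. Therefore

$$t=2qG+2\kappa xM_{11}=2x^{N+1}+\text{lower terms}.\tag{11}$$

In block form with respect to the new spin, (10) gives

$$M_{12}^{\rm new}=\begin{pmatrix}(x-\theta^2+\eta\theta)M_{12}&0\\ *&(x-\theta^2-\eta\theta)M_{12}\end{pmatrix}.$$

Take $X=(u+\eta)\mathcal B=xM_{12}$; again the prefactor only rescales $\Psi$. It has leading term $\gamma x^{N+1}$, where $\gamma=(\kappa-1)/\kappa\ne0$. It is lower triangular, with diagonal entries $\gamma x\prod_j(x-\theta_j^2\pm\eta\theta_j)$ for all choices of signs. These are distinct for generic $\theta$, and they divide

$$F=x\prod_j\big((x-\theta_j^2)^2-\eta^2\theta_j^2\big).$$

Sklyanin's reflection algebra [11] gives $[\mathcal B(u),\mathcal B(v)]=0$ and

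$$\omega(u,v)\mathcal A(u)\mathcal B(v)=\omega(u-\eta,v)\mathcal B(v)\mathcal A(u)+\eta\,\mathcal B(u)\big[(u+v)\mathcal A(v)-(u-v)\mathcal D(v)\big].\tag{12}$$

So Lemma 2 applies, and the first condition in (5) holds for

$$E(u)=2(u+\eta)(q+\kappa u)\mathcal A(u),\qquad\delta=-\eta.$$

**The reference state.** Every factor of $\mathbb T$ acts on $\uparrow\otimes\,|0\rangle$ as a scalar. Taking the auxiliary $f_1$-component gives

$$(\mathcal A+\mathcal B)|0\rangle=(p+u)\prod_j\big((u+\eta)^2-\theta_j^2\big)|0\rangle.$$

Thus $E|0\rangle\equiv\varepsilon|0\rangle$, and Lemma 1 applies with $\Omega=|0\rangle$.

**Conclusion.** For a polynomial $f$ put

$$\partial f=\frac{f(u)-f(-u-\eta)}{2u+\eta}.$$

This operation commutes with multiplication by polynomials in $x$, such as $X$ and $\Phi$. In particular it preserves congruences. Since $\partial1=0$, $\partial u=1$ and $\mathcal A=G+uM_{11}$, equation (11) gives $\partial E=t$.

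Apply $\partial$ to (6), and then use (3), (4) and Lemma 2:

$$t\Psi\equiv\partial\big[\varepsilon(u)Q(u-\eta)\big]\Phi=\big[\Lambda Q-2(1-\kappa)F\big]\Phi\equiv\Lambda\Psi.$$

By (3), the polynomial $\Lambda$ has leading term $(2\kappa+2(1-\kappa))u^{2N+2}=2u^{2N+2}$, as does $t$. So $(t-\Lambda)\Psi$ has degree less than $2N+2$ in $u$. A nonzero multiple of $X$ has degree at least $2N+2$. Hence $t\Psi=\Lambda\Psi$.

By triangularity, the $f_1^{\otimes N}$-coordinate of $\prod_k\mathcal B(\lambda_k)|0\rangle$ is

$$\xi^N\prod_k\Big(\gamma\lambda_k\prod_j(\lambda_k+\theta_j)(\lambda_k-\theta_j+\eta)\Big).$$

This gives the nonvanishing statement for $\Psi$.

For the left state, transpose in the original spin basis. The matrices $R$ and $K^\pm$ are symmetric, so $\mathbb T(u;\theta)^{\mathsf T}=\mathbb T(u;-\theta)$ and $t(u;\theta)^{\mathsf T}=t(u;-\theta)$. Since $UU^{\mathsf T}$ is diagonal, $\mathcal C(u;\theta)^{\mathsf T}$ is a nonzero constant times $\mathcal B(u;-\theta)$. Relation (3) is even in $\theta$. The assertions for $\Psi^\vee$ are therefore the transposes of those for $\Psi$ at $-\theta$. ∎

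## 6. Supplement: the torus states with two Q-functions

The paper [1] gives a second parametrization for the torus. It reduces to the first by the Chinese remainder theorem.

Let $L=\lceil N/2\rceil$, $Q_1(u)=\prod_{k=1}^Ls(u-\mu_k)$ and $Q_2(u)=\prod_{k=1}^Ls(u-\nu_k)$. The relation is

$$\Lambda=e^ua\,\frac{Q_1(u-\eta)}{Q_2(u)}-e^{-u-\eta}d\,\frac{Q_2(u+\eta)}{Q_1(u)}-\frac{\tilde c\,ad}{Q_1Q_2},\tag{13}$$

where the Laurent polynomial $\tilde c$ is chosen so that $\Lambda=O(e^{(N-1)|\operatorname{Re}u|})$ as $|\operatorname{Re}u|\to\infty$. The state is

$$\Psi'=\prod_k\frac{D(\mu_k)D(\nu_k)}{d(\mu_k)d(\nu_k)}\,\bar\Omega.$$

For generic $\theta$, the vector $\bar\Omega$ is defined by its pairings with the covectors $\ell_S=\langle0|\prod_{j\in S}C(\theta_j)$:

$$\ell_S\bar\Omega=\prod_{j\in S}e^{\theta_j}a(\theta_j)g(\theta_j),\qquad g(u)=\frac{Q_1(u)}{Q_2(u-\eta)}.$$

**Corollary.** *Suppose that $\Lambda$ has no poles, that $a$ and $d$ have no common zero, and that the denominators $d(\mu_k)$, $d(\nu_k)$, $Q_2(\theta_j-\eta)$ are nonzero. Then $t$ has an eigenvector with eigenvalue $\Lambda$ that depends continuously on $(\theta,\mu,\nu)$, including at $\theta=0$. It equals $\Psi'$ whenever the $\theta_j$ are distinct modulo $i\pi$.*

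*Proof.* There is a unique $Q$ such that $e^{Lu}Q$ is an ordinary polynomial of degree less than $2N$ in $e^{2u}$ and

$$Q=Q_2\pmod d,\qquad Q=Q_1\pmod a.$$

Add $\cosh((L+2N)u)\,a(u)d(u)$ to it. The result, again called $Q$, has extreme exponents $\pm(L+4N)$. It is therefore a nonzero constant times $\prod_{k=1}^{L+4N}s(u-\lambda_k)$.

Clear denominators in (13) and reduce modulo $d$ and modulo $a$, cancelling $Q_1$ and $Q_2$ respectively. Since $a(u-\eta)=d(u)$, this shows that (1) holds for $Q$ with some Laurent polynomial $c$.

Section 4 used the number of roots and the form of $c$ only to bound the exponents of $\Lambda$. Hence

$$\Psi''=\prod_k\frac{D(\lambda_k)}{d(\lambda_k)}\,\Omega$$

is an eigenvector, with $|0\rangle$-component $1$. It depends continuously on the data because $Q$ does.

Now let the $\theta_j$ be distinct modulo $i\pi$. Induction on $|S|$ gives

$$\ell_SD(v)=d(v)\prod_{j\in S}\frac{s(v-\theta_j+\eta)}{s(v-\theta_j)}\,\ell_S,\qquad\ell_S\Omega=\prod_{j\in S}e^{\theta_j}a(\theta_j).$$

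For the step, take $j\notin S$, apply $\ell_S$ to (7) and (8) at $u=\theta_j$, and use $\ell_SD(\theta_j)=0$. The $\ell_S$ are thus nonzero and have distinct eigenvalues, so they form a basis. Both $\Psi'$ and $\Psi''$ pair with $\ell_S$ to give $\prod_{j\in S}\Lambda(\theta_j)$. Hence $\Psi'=\Psi''$. ∎

**Remark.** The corollary gives the homogeneous limit of $\Psi'$. In [1] the limit of $\bar\Omega$ is also written in the closed form $\sum_ng(0)^n\Omega_n$. That auxiliary formula omits derivatives of $g$, and we do not claim it.

Indeed, $\langle0|C(u)\bar\Omega$ agrees with $e^ua(u)g(u)$ at $\theta_1,\dots,\theta_N$, so its limit is $e^ua(u)g(u)+O(u^N)$. By (8), the closed form gives $e^ua(u)g(0)+O(u^N)$. For $N\ge2$ these differ whenever $g'(0)\ne0$. An example, for generic $\eta$, is the $N=2$ solution $\mu=-\nu-\eta$, $e^{-2\nu}=-1-2e^\eta$.
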